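# Post-Learning Inference under Arbitrary Adaptive Policies in High-Dimensional Sparse Models via Online Balancing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inference on an $s$-sparse vector in $\mathbb R^p$, and on the optimizer it determines, from $T$ observations collected by a learning algorithm. The algorithm is unknown to the analyst and need not converge. We construct a debiased estimator whose weights are predictable and satisfy the required orthogonality deterministically, for every design sequence. Given a pilot estimator with the usual Lasso rate, it yields valid intervals under every policy when $s\log(pT)\ll\sqrt T$. Up to the logarithm, this is the condition that is already necessary for independent data. The attainable precision is the sum of the efficient informations of the individual rounds. We prove that this sum governs the minimax problem. If its average is $\varepsilon$ and the pooled information matrix is well conditioned, the detection boundary in the Gaussian model is of order $T^{-1/2}\min\{\varepsilon^{-1/2},\sqrt{s\log p}\}$. The lower bound holds even when the policy is known. For the contextual multinomial logit model, we obtain p-values for structural properties of the optimal assortment that need neither a stable policy nor support recovery.

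## 1. Introduction

A platform that learns from its customers chooses each new observation in light of the earlier ones. Afterwards an analyst, who may have only the logs, wants to certify a statement about the best decision. The data are then dependent in a way that the analyst cannot model.

Li and Shen [16] pose this problem for a contextual multinomial logit (MNL) model with $p\gg T$ features and an $s$-sparse coefficient vector $\beta^*$. They test whether the optimal assortment for a new customer belongs to a given class. Their guarantee is tied to one greedy policy. It requires an accurate initial estimate, Gaussian revenues and restrictions on the feasible assortments, which together make the information matrix stabilize. It also requires minimum signal strength and incoherence, so that the Lasso recovers the effective support. Their chi-square calibration then puts a factor $\sqrt s$ into the detection threshold.

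These conditions reflect a gap in the general theory. For independent data, the debiased Lasso gives a normal pivot when $s\log p\ll\sqrt T$, without support recovery [10, 23, 26]. For adaptive data, the high-dimensional guarantees known to us need either a model for the evolution of the design or the selection probabilities. Two questions follow. Is debiased inference possible under an arbitrary, unknown policy? If so, what does adaptivity cost?

**Example (Comparing two products).** Two products have equal positive revenues and features $0$ and $e_1$, and only one can be offered. The first is optimal exactly when $\beta_1^*\le0$. Thus the simplest structural hypothesis is already a debiasing problem.

Debiasing a contrast $g^\top\beta^*$ requires weights that are nearly orthogonal to all nuisance covariates. The usual weights are computed from the whole design. Under adaptive sampling they depend on the noise that they multiply, and normality can fail. Weights computed from the past avoid this dependence, but the past need not predict the future design.

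Our construction does not estimate the design distribution. At each round, we predict the covariate of interest from the nuisance covariates and use the residual as the weight. The prediction is the stake of a gambler who bets against orthogonality. A violation of orthogonality would make the gambler exponentially rich, while an algebraic identity caps the gambler's wealth at a polynomial level.

Our contributions are as follows. First, we obtain valid debiased inference under every adaptive policy, at a cost of $O(p)$ operations per row of the design (Theorems 4.1 and 4.2). Let $\Sigma_t$ be the information matrix of round $t$, conditional on the past. Up to a truncation, the procedure can attain any variance slightly above $1/\sum_tI_t$, where
$$I_t=\frac1{g^\top\Sigma_t^{-1}g}$$
(Theorem 4.3). When $\Sigma_t$ is constant, this is the classical efficiency bound.

Second, we determine the price of adaptivity (Theorem 4.4). Suppose that $T^{-1}\sum_t\Sigma_t$ is well conditioned, so that a nonadaptive design would give variance of order $1/T$ for a coordinate. If $\sum_tI_t\ge\varepsilon T$, the minimax squared separation is larger by a factor of order
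$$\min\{1/\varepsilon,\ s\log p\}.$$
In the worst case, therefore, information about nuisance parameters cannot be pooled across rounds. Without per-round exploration, one coordinate is as hard to estimate as the whole vector.

Third, we give a p-value for structural properties of the optimal assortment (Theorem 4.5). When the contexts are diverse, it is valid and consistent under all policies (Corollary 4.6).

### 1.1. Related literatureThe first strand is debiasing for independent data [10, 23, 26]. Our estimator has the form introduced by Zhang and Zhang [26], and Theorem 4.1 replaces the optimality conditions of their nodewise Lasso. Cai and Guo [3] show that, with unknown design covariance, the minimax interval length for a coordinate is of order $T^{-1/2}+s\log p/T$. Our sparsity condition therefore cannot be weakened beyond replacing $\log(pT)$ by $\log p$.

The second strand is inference after adaptive sampling. Lai and Wei [14] assume that the design stabilizes. Predictable weights are developed for low dimensions in [7, 11, 25]. The closest high-dimensional work is the online debiasing of Deshpande, Javanmard and Mehrabi [6], whose conditions are verified for autoregressions and batched designs. The methods of [8, 17, 27] use known selection probabilities. Stopping at a prescribed level of information is a classical device [13].

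The third strand concerns lower bounds. An inflation by the square root of the dimension is known for unrestricted adaptive designs [11, 15], and [18] studies designs with few adaptive coordinates. Theorem 4.4 treats sparse models and gives matching bounds across exploration levels.

The fourth strand is online prediction. Our potential function is standard in exponential weighting and coin betting [4, 20]. The idea of enforcing orthogonality by preventing a gambler from winning comes from defensive forecasting [24].

Finally, stability in [16] rests on the anti-concentration inequality of [2], which we do not need. Our reduction of a structural hypothesis to pairwise comparisons combines the intersection–union principle with the selection of challengers on separate data, as in Kim and Ramdas [12].

### Notation

We write $\|\cdot\|$ for the Euclidean norm, $\Phi$ for the standard normal distribution function, and $z_\alpha=\Phi^{-1}(1-\alpha)$. Throughout, $T\ge2$ and
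$$L=\log(2pT^2),\qquad N=16\max\{L,\sqrt T\}.$$
Limits are taken along arbitrary sequences of models and policies with $T\to\infty$.

### Paper Organization

Section 2 defines the model, and Section 3 gives the procedure. Section 4 states the results, and Section 5 concludes. Proofs are in Sections S.1 and S.2.

## 2. Problem Setup

At round $t$, the policy sees the revenues and the features $v_{tj}\in[-1,1]^p$ of $n$ products. It offers a nonempty set $\mathcal S_t$ of at most $K$ of them. With $v_{t0}=0$, the customer chooses $i_t=j\in\mathcal S_t\cup\{0\}$ with probability
$$p_{tj}(\beta^*)=\frac{\exp(v_{tj}^\top\beta^*)}{\sum_{k\in\mathcal S_t\cup\{0\}}\exp(v_{tk}^\top\beta^*)}.$$
Fix the features and revenues of a terminal customer, and let $R(\mathcal S\mid\beta)$ be the expected revenue of $\mathcal S$ for this customer. Given a feasible class $\mathcal C$ and a subclass $\mathcal C_0$, the hypothesis of [16] is
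$$H_0:\quad\max_{\mathcal S\in\mathcal C_0}R(\mathcal S\mid\beta^*)\ \ge\max_{\mathcal S\in\mathcal C\setminus\mathcal C_0}R(\mathcal S\mid\beta^*).\tag{1}$$

Let $\mathcal F_0$ contain the terminal context and any earlier rounds, which we call the burn-in. Let $\mathcal F_{t-1}$ be the history before round $t$. Let $\mathcal G_t$ add the contexts and the action of round $t$, so that $\mathcal F_{t-1}\subset\mathcal G_t\subset\mathcal F_t$. We work with the following general model.

**Assumption 2.1.** For $t=1,\dots,T$,
$$y_t=X_t\beta^*+\xi_t+\rho_t .$$
The matrix $X_t$ is $\mathcal G_t$-measurable, and its $p$ columns have norm at most one. The noise $\xi_t$ is $\mathcal F_t$-measurable, with $\mathbb E[\xi_t\mid\mathcal G_t]=0$. There are $\mathcal F_0$-measurable $\varpi$ and $\mu_4$ such that, for all $w$ in the range of $X_t$,
$$\big|\mathbb E[(w^\top\xi_t)^2\mid\mathcal G_t]-\|w\|^2\big|\le\varpi\|w\|^2,\qquad\mathbb E[(w^\top\xi_t)^4\mid\mathcal G_t]\le\mu_4\|w\|^4 .$$

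Here $\rho_t$ is an approximation error. Nothing is assumed about how $X_t$ depends on the past.

**Example 1 (Gaussian linear model).** Take $X_t=x_t^\top$ with $\|x_t\|_\infty\le1$, $\rho_t=0$, and $\xi_t\mid\mathcal G_t\sim\mathcal N(0,1)$.

**Example 2 (MNL model).** Let $\bar\beta$ be an $\mathcal F_0$-measurable pilot. Put $\bar p_j=p_{tj}(\bar\beta)$ and $\bar v=\sum_j\bar p_jv_{tj}$. For $j\in\mathcal S_t\cup\{0\}$, let row $j$ of $X_t$ be $\sqrt{\bar p_j}\,(v_{tj}-\bar v)^\top$, and let
$$y_{tj}=(X_t\bar\beta)_j+\frac{\mathbf 1\{i_t=j\}-\bar p_j}{\sqrt{\bar p_j}},\qquad\vartheta_t=\max_{j\in\mathcal S_t}|v_{tj}^\top(\bar\beta-\beta^*)|.$$

**Lemma 2.1.** In Example 2, suppose that $\|\bar\beta-\beta^*\|_1\le1/2$ and that all $\bar p_j\ge q>0$. Then Assumption 2.1 holds with
$$\varpi=40\|\bar\beta-\beta^*\|_1,\qquad\mu_4=16/q^2,\qquad\|\rho_t\|\le12\vartheta_t^2 .$$
Moreover, for $w$ in the range of $X_t$, the variable $w^\top\xi_t$ is conditionally sub-Gaussian with variance proxy $\|w\|^2/q$.

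For a contrast $g\neq0$ and a truncation level $B$, define the *per-round information*
$$I_t(g,B)=\inf_{m:\ g^\top m=1}\mathbb E\big[\min\{\|X_tm\|^2,B^2\}\ \big|\ \mathcal F_{t-1}\big].\tag{2}$$
The expectation averages over fresh contexts as well as over any randomization by the policy. A deterministic policy can therefore have positive information.

**Remark 2.1.** Let $\Sigma_t=\mathbb E[X_t^\top X_t\mid\mathcal F_{t-1}]$ be invertible. Then $I_t:=I_t(g,\infty)$ equals $1/(g^\top\Sigma_t^{-1}g)$. If also $\mathbb E[\|X_tm\|^4\mid\mathcal F_{t-1}]\le\kappa_4(m^\top\Sigma_tm)^2$ for all $m$, then
$$I_t(g,B)\ge I_t\Big(1-\frac{\kappa_4I_t}{4B^2}\Big).$$
To see this, scale $\|X_tm\|^2$ down to a variable $Y$ with mean $I_t$, and use $\min\{Y,B^2\}\ge Y-Y^2/(4B^2)$.

## 3. Method

### 3.1. Online Balancing

The inputs are a contrast $g\ne0$ and a target information $\Lambda\ge\|g\|_\infty^{-2}$, both $\mathcal F_0$-measurable. Choose $j_*$ with $|g_{j_*}|=\|g\|_\infty$, and put
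$$e=\frac{e_{j_*}}{g_{j_*}},\qquad a_t=X_te,\qquad U_t=X_t-a_tg^\top .$$
Then $X_t\beta=a_t\,g^\top\beta+U_t\beta$. Thus $a_t$ is the covariate of interest, and the columns of $U_t$ are the nuisance covariates.

Set $\eta=\sqrt{L/\Lambda}$ and $B=\sqrt{\Lambda/N}$. Start from $h_0=0\in\mathbb R^p$ and $Q_0=0$. For $t=1,\dots,T$:

1. Compute, coordinatewise,
$$\gamma_t=\frac{\Lambda\eta}{pT}\,e^{-4\eta^2Q_{t-1}}\sinh(\eta h_{t-1}).$$
2. Form the residual $\tilde w_t=a_t-U_t\gamma_t$. Let $w_t$ be its projection onto the centered ball of radius $\min\{B,\sqrt{\Lambda-Q_{t-1}}\}$.
3. Update $h_t=h_{t-1}+U_t^\top w_t$ and $Q_t=Q_{t-1}+\|w_t\|^2$.

The recursion is run on the logs and does not affect data collection. The vector $h_t$ records the failure of orthogonality, and $Q_t$ records the information gathered.

### 3.2. Inferential Procedure

Let $\psi=g^\top\beta^*$ and $\mathcal A=\{Q_T=\Lambda\}$. Given a pilot $\bar\beta$, define on $\mathcal A$
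$$D=\sum_tw_t^\top a_t,\qquad\hat\psi=g^\top\bar\beta+\frac1D\sum_tw_t^\top(y_t-X_t\bar\beta),\qquad\widehat{\rm se}=\frac{\sqrt\Lambda}D .$$
We report $\hat\psi\pm z_{\alpha/2}\,\widehat{\rm se}$ on $\mathcal A$, and the whole line otherwise.

To test (1), use the burn-in to choose a nonempty set of challengers $\mathcal B\subset\mathcal C\setminus\mathcal C_0$. For $\mathcal S\in\mathcal C_0$ and $\mathcal S'\in\mathcal B$, write $\Delta_{\mathcal S\mathcal S'}(\beta)=R(\mathcal S'\mid\beta)-R(\mathcal S\mid\beta)$. For each pair, choose an $\mathcal F_0$-measurable contrast $g$ approximating $\nabla\Delta_{\mathcal S\mathcal S'}(\bar\beta)$, a target $\Lambda$ and a tolerance $\kappa$. We suppress their dependence on the pair. Put
$$Z_{\mathcal S\mathcal S'}=\frac{\Delta_{\mathcal S\mathcal S'}(\bar\beta)+\hat\psi-g^\top\bar\beta-\kappa}{\widehat{\rm se}}$$
on $\mathcal A$, and $Z_{\mathcal S\mathcal S'}=-\infty$ otherwise. The p-value is
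$$\hat p=\min\Big\{1,\ |\mathcal B|\max_{\mathcal S\in\mathcal C_0}\min_{\mathcal S'\in\mathcal B}\big[1-\Phi(Z_{\mathcal S\mathcal S'})\big]\Big\}.\tag{3}$$

## 4. Theory

### 4.1. Validity and precision under arbitrary policies

The first result involves no probability.

**Theorem 4.1 (Balance).** For every sequence of matrices $X_1,\dots,X_T$ whose columns have norm at most one,
$$\|h_T\|_\infty\le5\sqrt{\Lambda L},\qquad D\ge Q_T-\Lambda/T .$$
In particular, on $\mathcal A$ we have $0<\widehat{\rm se}\le\frac T{T-1}\Lambda^{-1/2}$.

**Theorem 4.2 (Validity).** Suppose Assumption 2.1 holds. Let $\bar\beta$ be any estimator, possibly computed from all the data. On an extension of the probability space, there is a random variable $Z_0$ such that, on $\mathcal A$,
$$\Big|\frac{\hat\psi-\psi}{\widehat{\rm se}}-Z_0\Big|\le5\sqrt L\,\|\bar\beta-\beta^*\|_1+\Big(\sum_t\|\rho_t\|^2\Big)^{1/2}.\tag{4}$$
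For an absolute constant $C$,
$$\sup_x|\mathbb P(Z_0\le x\mid\mathcal F_0)-\Phi(x)|\le C\big(\mu_4/N+\varpi^2\big)^{1/5}.$$
If $\xi_t\mid\mathcal G_t\sim\mathcal N(0,I)$ for all $t$, then $Z_0$ is exactly standard normal.

The policy enters the bound (4) only through the pilot error and the approximation error. At the Lasso rate $\|\bar\beta-\beta^*\|_1=O_P(s\sqrt{L/T})$, the first term vanishes when $sL=o(\sqrt T)$. No sparsity of an inverse covariance matrix is needed.

**Theorem 4.3 (Attainable precision).** For every policy and every $\theta\in(0,1]$,
$$\mathbb P\Big(\mathcal A^c\ \text{ and }\ \sum_tI_t(g,B)\ge(1+\theta)\Lambda\Big)\le\exp(-\theta^2N/4).$$

**Remark 4.1.** Suppose that $\Sigma_t=\Sigma$ for all $t$ and that $\kappa_4N/T\to0$. By Remark 2.1, a target $\Lambda=(1-o(1))T/(g^\top\Sigma^{-1}g)$ is attained with probability tending to one. Protection against arbitrary policies thus costs nothing to first order when the design is stationary.

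**Remark 4.2.** A target that is too large gives an uninformative interval but does not affect validity. If the information is unknown, one can intersect the intervals for $\Lambda=2^k\|g\|_\infty^{-2}$, $0\le k\le\log_2T$, with a Bonferroni correction. In Example 1 this costs a factor $O(\sqrt{\log\log T})$.

### 4.2. The price of adaptivity

For a nonadaptive design, the relevant information is the pooled quantity $\{g^\top(\sum_t\Sigma_t)^{-1}g\}^{-1}$. It can be far larger than $\sum_tI_t$. We now show that adaptivity can make the difference unusable.

Consider Example 1 with $g=e_1$. Let $\Pi(\varepsilon)$ be the class of policies for which, almost surely,
$$\frac1T\sum_t\Sigma_t\succeq\lambda_0I,\qquad\sum_tI_t(e_1,1)\ge\varepsilon T .$$
Let $\Delta^*(\varepsilon)$ be the infimum of those $\Delta$ for which some test of $\beta_1^*\le0$ against $\beta_1^*\ge\Delta$ has both error probabilities at most $\alpha$, uniformly over $s$-sparse $\beta^*$ and policies in $\Pi(\varepsilon)$.

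**Theorem 4.4 (Minimax detection boundary).** There is an absolute constant $\lambda_*>0$ with the following property. Fix $\alpha\in(0,1/20]$ and $\lambda_0\in(0,\lambda_*]$. There is $c>0$ such that, whenever $s\ge2$, $p\ge T$, $sL\le c\sqrt T$ and $0\le\varepsilon\le1/16$,
$$\Delta^*(\varepsilon)\asymp\frac1{\sqrt T}\min\Big\{\frac1{\sqrt\varepsilon},\ \sqrt{s\log p}\Big\}.$$
All constants depend only on $(\alpha,\lambda_0)$. The upper bound is attained in polynomial time. The lower bound holds for a single policy known to the analyst. It also holds for binary logit responses, that is, for the MNL model with $K=1$.

The policy in the lower bound stops exploring at the moment when a Bayesian observer is half convinced of one value of the nuisance vector. It then measures $\beta_1^*$ almost only in combination with the direction of that value. Its pooled information is well conditioned along every history.

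### 4.3. Testing Validity and Power

**Assumption 4.1.** In Example 2, all $\bar p_j\ge q$ for a constant $q>0$, and
$$\sqrt L\,\|\bar\beta-\beta^*\|_1\to0,\qquad\sum_t\vartheta_t^4\to0\quad\text{in probability.}$$

**Assumption 4.2.** The size of $\mathcal B$ is bounded. With probability tending to one, every pair satisfies
$$|\Delta_{\mathcal S\mathcal S'}(\beta^*)-\Delta_{\mathcal S\mathcal S'}(\bar\beta)-g^\top(\beta^*-\bar\beta)|\le\kappa .$$

**Theorem 4.5 (Structural p-value).** Suppose Assumptions 4.1 and 4.2 hold, and fix $\alpha\in(0,1)$.

(i) Under $H_0$, for every policy, $\mathbb P(\hat p\le\alpha)\le\alpha+o(1)$.

(ii) Let $\mathcal S'\in\mathcal B$ be $\mathcal F_0$-measurable, and put $x_{\mathcal S}=\sqrt\Lambda\,\big(\Delta_{\mathcal S\mathcal S'}(\beta^*)-2\kappa\big)_+$. Suppose that $\log|\mathcal C_0|\le\sqrt T$ and that $\sum_{\mathcal S\in\mathcal C_0}\exp(-qx_{\mathcal S}^2/8)\to0$ in probability. Suppose also that, with probability tending to one, $\sum_tI_t(g,B)\ge2\Lambda$ for all pairs $(\mathcal S,\mathcal S')$. Then $\mathbb P(\hat p\le\alpha)\to1$.

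**Remark 4.3 (Contrast and tolerance).** Let $\delta=\beta^*-\bar\beta$, and let $\bar r$ bound the absolute terminal revenues. Take $g$ to be $\nabla\Delta_{\mathcal S\mathcal S'}(\bar\beta)$ with its coordinates outside an $\mathcal F_0$-measurable set $J$ replaced by zero. The second derivative of $R$ along $\delta$ is $\mathbb E[(r-\mathbb Er)(d-\mathbb Ed)^2]$, where $r$ is the revenue of the chosen item and $d$ is its feature vector multiplied by $\delta$. Its absolute value is at most $2\bar r\|\delta\|_1^2$. Hence $\kappa$ may be any high-probability bound on
$$2\bar r\|\delta\|_1^2+\|[\nabla\Delta_{\mathcal S\mathcal S'}(\bar\beta)]_{J^c}\|_\infty\|\delta_{J^c}\|_1 .$$
The second term vanishes if $J$ contains the support of the gradient. It also vanishes if $J$ contains the supports of $\bar\beta$ and $\beta^*$.

A diversity condition, in the spirit of [1], verifies the pilot and information conditions for all policies at once.

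**Corollary 4.6.** Suppose that, given the past, each $v_{tj}$ has independent centered coordinates with densities at most $f_{\max}$. Suppose that $\|\beta^*\|_0\le s$ and $\|\beta^*\|_1\le R_0$, and that $n,K,R_0,f_{\max}$ are fixed. Let the burn-in have $T_0\le T$ rounds, with $sL\sqrt T/T_0\to0$. Let $\bar\beta$ minimize the average burn-in negative log-likelihood plus $C\sqrt{L/T_0}\,\|\beta\|_1$ over $\|\beta\|_1\le R_0$, for a large constant $C$.

Then Assumption 4.1 holds under every policy, with $q=e^{-2R_0}/(K+1)$. Moreover, put $\lambda_1=q^2/(8nf_{\max})^2$. For large $T$ and every $g$ with $\|g\|^2\le\lambda_1T\|g\|_\infty^2/2$, the target $\Lambda=\lambda_1T/(2\|g\|^2)$ is admissible and satisfies $\sum_tI_t(g,B)\ge2\Lambda$.

The burn-in is run by the same arbitrary policy, so no exploration is forced. Since $n$ is fixed here, we may take $\mathcal B=\mathcal C\setminus\mathcal C_0$. The test then detects every revenue gap that exceeds $2\max\kappa$ by a diverging multiple of $\max\|g\|/\sqrt T$. This last term does not contain the factor $\sqrt s$ of [16]. We note that the diversity condition is not implied by the assumptions of [16].

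## 5. Conclusion

The orthogonality needed for debiasing can be enforced online against every design sequence. Post-learning inference in sparse models therefore requires an accurate pilot, but it requires neither knowledge nor stability of the policy. Its minimax precision is set by the per-round information, until the error reaches that of estimating the whole vector.

Several questions remain. For a particular policy, $\sum_tI_t$ can understate the usable information. The two-sided bound in Theorem 4.4 is proved for Gaussian responses, and only its lower half is proved for logit responses. The p-value (3) allows a bounded number of challengers and runs one recursion per pair. Recent Gaussian approximations for maxima [5, 22] may help with large challenger sets. We report no simulations.

## S.1. Proofs of Main Theorems

### S.1.1. Proof of Theorem 4.1 (Balance)

We have $\|a_t\|\le1/\|g\|_\infty$, so the columns of $U_t$ have norm at most $2$. Thus $z_t=U_t^\top w_t$ satisfies
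$$|z_{tj}|\le2\|w_t\|,\qquad\eta|z_{tj}|\le2\sqrt{L/N}\le1/2 .$$
Define the wealth
$$W_t=\frac\Lambda{pT}\,e^{-4\eta^2Q_t}\sum_{j=1}^p\cosh(\eta h_{tj}),\qquad W_0=\frac\Lambda T .$$
Since $e^{x-x^2}\le1+x$ for $|x|\le1/2$,
$$\exp(\pm\eta z_{tj}-4\eta^2\|w_t\|^2)\le1\pm\eta z_{tj}.$$
Multiply by $\frac{\Lambda}{2pT}\exp(\pm\eta h_{t-1,j}-4\eta^2Q_{t-1})$ and sum over $j$ and both signs. This gives
$$W_t\le W_{t-1}+\gamma_t^\top z_t .$$
Now $w_t$ is a multiple of $\tilde w_t$ by a number in $[0,1]$, so $w_t^\top\tilde w_t\ge\|w_t\|^2$. Therefore
$$\gamma_t^\top z_t=w_t^\top(a_t-\tilde w_t)\le w_t^\top a_t-\|w_t\|^2\le\frac{\|a_t\|^2}4\le\frac\Lambda4 .\tag{5}$$

Summing the first inequality in (5) gives $0<W_T\le\Lambda/T+D-Q_T$. This is the second claim.

Summing the whole of (5) gives $W_T\le\Lambda/T+\Lambda T/4\le\Lambda T$. On the other hand, $\eta^2Q_T\le L$, so
$$W_T\ge\frac\Lambda{2pT}\exp(\eta\|h_T\|_\infty-4L).$$
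Hence $\eta\|h_T\|_\infty\le4L+\log(2pT^2)=5L$, which is the first claim. ∎

### S.1.2. Proof of Theorem 4.2 (Validity)

The residual can be written as
$$\tilde w_t=X_tm_t,\qquad m_t=(1+g^\top\gamma_t)e-\gamma_t,\qquad g^\top m_t=1,\tag{6}$$
where $m_t$ is $\mathcal F_{t-1}$-measurable. In particular, $w_t$ is $\mathcal G_t$-measurable and lies in the range of $X_t$.

Let $\delta=\beta^*-\bar\beta$ and $M_t=\sum_{i\le t}w_i^\top\xi_i$. Since $X_t\delta=a_t\,g^\top\delta+U_t\delta$, on $\mathcal A$ we have
$$D(\hat\psi-\psi)=M_T+h_T^\top\delta+\sum_tw_t^\top\rho_t .$$
With an independent standard normal $\zeta$, set
$$Z_0=\frac{M_T+\sqrt{\Lambda-Q_T}\,\zeta}{\sqrt\Lambda}.$$
On $\mathcal A$ this equals $M_T/\sqrt\Lambda$. Theorem 4.1 and the Cauchy–Schwarz inequality now give (4).

For Gaussian noise, condition on $\mathcal F_0$. For real $u$, the process $\exp(\mathrm iuM_t+u^2Q_t/2)$ is a bounded martingale. Hence
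$$\mathbb E\big[e^{\mathrm iu\sqrt\Lambda Z_0}\big]=\mathbb E\big[e^{\mathrm iuM_T-u^2(\Lambda-Q_T)/2}\big]=e^{-u^2\Lambda/2}.$$

In general we use the following case of [9, Theorem 1]. If $Y_i$ are martingale differences with conditional variances $\sigma_i^2$, then
$$\sup_x\Big|\mathbb P\Big(\sum_iY_i\le x\Big)-\Phi(x)\Big|\le C\Big\{\sum_i\mathbb EY_i^4+\mathbb E\Big(\sum_i\sigma_i^2-1\Big)^2\Big\}^{1/5}.$$
Apply it conditionally on $\mathcal F_0$ to the increments $w_t^\top\xi_t/\sqrt\Lambda$, followed by $k$ increments $\sqrt{(\Lambda-Q_T)/(k\Lambda)}\,\zeta_i$ with independent standard normal $\zeta_i$. Their sum has the law of $Z_0$. The conditional variances sum to a number within $\varpi$ of one. The fourth moments sum to at most $\mu_4B^2/\Lambda+3/k=\mu_4/N+3/k$. Let $k\to\infty$. ∎

### S.1.3. Proof of Theorem 4.3 (Attainable precision)

Let $Y_t=\min\{\|\tilde w_t\|^2,B^2\}/B^2\in[0,1]$. Then $Q_t=\min\{\Lambda,Q_{t-1}+B^2Y_t\}$, so
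$$\mathcal A^c=\Big\{\sum_tY_t<N\Big\}.$$
By (2) and (6), $\mathbb E[Y_t\mid\mathcal F_{t-1}]\ge I_t(g,B)/B^2$. For $u>0$, convexity gives $e^{-uY_t}\le1-(1-e^{-u})Y_t$. Hence
$$\mathbb E\exp\Big\{-u\sum_tY_t+(1-e^{-u})\sum_t\frac{I_t(g,B)}{B^2}\Big\}\le1 .$$
Take $u=\log(1+\theta)$. On the event in the theorem, the exponent is at least $N\{\theta-\log(1+\theta)\}\ge N\theta^2/4$. Markov's inequality completes the proof. ∎

### S.1.4. Proof of Theorem 4.4 (Minimax detection boundary)

Taking $c$ small forces $T$ to be large. Also $L\asymp\log p$, because $p\ge T$.

*Upper bound.* Let $\lambda=C\sqrt{L/T}$ with $C$ large. Sub-Gaussian martingale bounds and a union bound show that, with probability at least $1-T^{-2}$,
$$\Big\|\frac1T\sum_tx_t\xi_t\Big\|_\infty\le\frac\lambda2,\qquad\max_{j,k}\Big|\frac1T\sum_t(x_tx_t^\top-\Sigma_t)_{jk}\Big|\le\lambda .$$
On this event, $T^{-1}\sum_t(x_t^\top\delta)^2\ge\lambda_0\|\delta\|^2-\lambda\|\delta\|_1^2$ for all $\delta$. Lemma S.1 below shows that the Lasso $\bar\beta$ computed from all the data satisfies
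$$\|\bar\beta-\beta^*\|\lesssim\sqrt{sL/T},\qquad\|\bar\beta-\beta^*\|_1\lesssim s\sqrt{L/T}.$$
Thresholding $\bar\beta_1$ gives $\Delta^*(\varepsilon)\lesssim\sqrt{sL/T}$.

Now suppose that $\varepsilon\ge1/(sL)$, and take $\Lambda=\varepsilon T/2$. For small $c$ we have $N=16\sqrt T$ and $B^2=\varepsilon\sqrt T/32\ge1$. Hence $\sum_tI_t(e_1,B)\ge2\Lambda$, and Theorem 4.3 gives $\mathbb P(\mathcal A^c)\le e^{-N/4}$. By Theorems 4.1 and 4.2, outside these exceptional events,
$$|\hat\psi-\beta_1^*|\lesssim\frac{|Z_0|+sL/\sqrt T}{\sqrt{\varepsilon T}}.$$
Thresholding $\hat\psi$ gives $\Delta^*(\varepsilon)\lesssim(\varepsilon T)^{-1/2}$.

*Lower bound.* We treat Gaussian and logit responses together. Let $P_\ell$ be the law of a response with linear predictor $\ell$. Both models are exponential families. Their log-partition functions have second derivative at most $1$ everywhere, and at least $1/6$ on $[-1,1]$. Therefore
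$$\mathrm{KL}(P_\ell\|P_{\ell'})\le\frac{(\ell-\ell')^2}2,\qquad\int\sqrt{dP_\ell\,dP_{\ell'}}\le e^{-(\ell-\ell')^2/48},\tag{7}$$
the second inequality holding for $|\ell|,|\ell'|\le1$.

Let $k_*=\min\{c_2/\varepsilon,\ s\log p/8\}$, where $c_2=0.02^2/576$. Suppose first that $k_*$ is below a large absolute constant. The design with independent random signs belongs to $\Pi(\varepsilon)$. Under it, comparing $\beta^*=0$ with $\beta^*=T^{-1/2}e_1$ by Pinsker's inequality gives $\Delta^*(\varepsilon)\ge T^{-1/2}$, which suffices. From now on $k_*$ is large.

*Step 1: the prior.* Let $r=s-1$. Among the $r$-subsets of $p-1$ coordinates, at most $2^r\{2e(p-1)/r\}^{r/2}$ meet a given one in more than $r/2$ elements. Greedy selection thus gives at least
$$\Big(\frac{p-1}{8er}\Big)^{r/2}\ge p^{r/4}\ge p^{s/8}$$
subsets with pairwise intersections at most $r/2$. Here we used $s\le c\sqrt p$.

Let $\mathcal U$ consist of $\lfloor e^{k_*}\rfloor$ of their indicator vectors, normalized to unit length. Distinct members have inner product in $[0,1/2]$. Put
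$$k=\log|\mathcal U|\ge k_*/2,\qquad b^2=576k/T .$$
Draw $u^*$ uniformly from $\mathcal U$ and, independently, $\beta_1^*$ uniformly from $[-b/4,b]$. Set $\beta^*=(\beta_1^*,bu^*)$. This vector is $s$-sparse, and
$$b^2s\le72c^2/L.\tag{8}$$

*Step 2: the policy.* In the first phase, $x_t=(0,\omega_t)$, where $\omega_t$ is a vector of independent random signs. Let $\mu_t$ be the posterior of $u^*$ after $t$ such rounds. Put $T_1=\lceil c_1T\rceil$ and $T_2=\lfloor T/2\rfloor$, with a small absolute constant $c_1$.

The first phase ends at the first time $\tau\in[T_1,T_2]$ with $\max_u\mu_\tau(u)\ge1/2$, or at $\tau=T_2$ if there is no such time. Let $\hat u$ be the mode of $\mu_\tau$. For $t>\tau$, the policy draws independent random signs $\zeta_t,\zeta_t'$ and uses
$$x_t=\tfrac12\zeta_t\,(1,\hat u)+2\sqrt\varepsilon\,\zeta_t'\,e_1 .$$
Then $\|x_t\|_\infty\le1$. For $m=(m_1,m')$, along every history,
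$$\frac1T\sum_tm^\top\Sigma_tm\ge c_1\|m'\|^2+\frac18(m_1+\hat u^\top m')^2\ge\frac{c_1}3\|m\|^2 .$$
If $m_1=1$ and $t>\tau$, then $|x_t^\top m|\ge2\sqrt\varepsilon$ with conditional probability at least $1/2$. Hence $I_t(e_1,1)\ge2\varepsilon$ in at least $T/2$ rounds. The policy therefore belongs to $\Pi(\varepsilon)$, with $\lambda_*=c_1/3$.

*Step 3: the posterior is split at time $\tau$.* We show that $\mathcal E=\{1/2\le\mu_\tau(\hat u)\le3/5\}$ has probability at least $0.95$. For this purpose, imagine that the first phase continues until $T_2$.

By (7), the mutual information between $u^*$ and the first $T_1$ rounds is at most $T_1b^2/2$. The quantity $\mathbb E\max_u\mu_{T_1}(u)$ is the probability that the posterior mode is correct. Fano's inequality thus gives
$$\mathbb P\Big(\max_u\mu_{T_1}(u)\ge\frac12\Big)\le\frac{T_1b^2+2\log2}k\le0.015,$$
for small $c_1$ and large $k$.

Next, let $\mathrm{LR}_u$ be the likelihood ratio of $u$ to $u^*$ at time $T_2$. By (8), all linear predictors in this phase lie in $[-1,1]$. For $u\ne u^*$ we have $\|u-u^*\|^2\ge1$. Hence (7) and $e^{-x}\le1-x/2$ on $[0,1]$ give $\mathbb E\sqrt{\mathrm{LR}_u}\le(1-b^2/96)^{T_2}$. Since $T_2\ge T/3$,
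$$\mathbb P\Big(\mu_{T_2}(u^*)<\frac12\Big)\le\mathbb P\Big(\sum_{u\ne u^*}\sqrt{\mathrm{LR}_u}>1\Big)\le e^ke^{-2k}\le0.015 .$$

Finally, one round changes any log-likelihood ratio by at most $2b\sqrt s\,(|\xi_t|+2b\sqrt s)$ in the Gaussian model, and by at most $2b\sqrt s$ in the logit model. In the Gaussian model, $\max_t|\xi_t|\le2\sqrt{\log T}$ with probability at least $1-2/T$. By (8), for small $c$ all these changes are at most $\log(6/5)$ with probability at least $0.985$. In that case no posterior weight grows by more than a factor $6/5$ in one round.

Outside the three exceptional events, the largest posterior weight is below $1/2$ at $T_1$, reaches $1/2$ by $T_2$, and is at most $3/5$ when it first does so. Thus $\mathbb P(\mathcal E)\ge0.95$.

*Step 4: the second phase does not resolve the split.* Put $V=\beta_1^*+b\,\hat u^\top u^*$. The linear predictor in the second phase is $\zeta_tV/2+2\sqrt\varepsilon\,\zeta_t'\beta_1^*$. Delete its last term. By (7) and Pinsker's inequality, this changes the joint law of the parameter and the data by at most
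$$b\sqrt{\varepsilon T}=\sqrt{576k\varepsilon}\le0.02$$
in total variation. In the modified model, the second phase depends on $\beta^*$ only through $V$. We may therefore reveal $V$ and discard that phase.

For $v\in[3b/4,b]$ and every $u\in\mathcal U$, the number $v-b\,\hat u^\top u$ lies in $[-b/4,b]$. Given the first-phase data and $u^*$, the density of $V$ on $[3b/4,b]$ is thus the constant $4/(5b)$. So $V$ falls in this interval with conditional probability $1/5$, and in that case the posterior of $u^*$ remains $\mu_\tau$.

For such $V$, if $u^*=\hat u$ then $\beta_1^*=V-b\le0$. If $u^*\ne\hat u$, then $\beta_1^*\ge V-b/2\ge b/4$. On $\mathcal E$, each case has posterior probability at least $2/5$. In the original model, every test of $\beta_1^*\le0$ against $\beta_1^*\ge b/4$ therefore errs with prior-averaged probability at least
$$0.95\cdot\frac15\cdot\frac25-0.02>\frac1{20}.$$
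Hence $\Delta^*(\varepsilon)\ge b/4\asymp\sqrt{k_*/T}$. ∎

### S.1.5. Proof of Theorem 4.5 (Structural p-value)

We may work on the $\mathcal F_0$-measurable event where $\|\bar\beta-\beta^*\|_1\le1/2$ and the inequalities of Assumption 4.2 hold. By Lemma 2.1 and Assumption 4.1, the right side of (4) is $o_P(1)$. It is the same for all pairs.

(i) Let $\mathcal S\in\mathcal C_0$ be optimal. Then $\Delta_{\mathcal S\mathcal S'}(\beta^*)\le0$ for every challenger. On $\mathcal A$,
$$Z_{\mathcal S\mathcal S'}\le\frac{\hat\psi-\psi}{\widehat{\rm se}}\le Z_0+o_P(1).$$
Rejection requires $Z_{\mathcal S\mathcal S'}\ge z_{\alpha/|\mathcal B|}$ for some $\mathcal S'\in\mathcal B$. Theorem 4.2 and a union bound, both conditional on $\mathcal F_0$, give the claim.

(ii) By Theorem 4.3, the events $\mathcal A$ hold for all pairs $(\mathcal S,\mathcal S')$ except with probability $|\mathcal C_0|e^{-N/4}+o(1)=o(1)$. By Lemma 2.1 and $Q_T\le\Lambda$, each $M_T/\sqrt\Lambda$ satisfies
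$$\mathbb P\big(M_T/\sqrt\Lambda<-x\mid\mathcal F_0\big)\le e^{-qx^2/2},\qquad x\ge0 .$$
Hence, with probability tending to one, $M_T/\sqrt\Lambda\ge-x_{\mathcal S}/2$ for all $\mathcal S\in\mathcal C_0$. The hypothesis also forces $\min_{\mathcal S}x_{\mathcal S}\to\infty$ in probability. By Theorem 4.1 and (4),
$$Z_{\mathcal S\mathcal S'}\ge\frac{\Delta_{\mathcal S\mathcal S'}(\beta^*)-2\kappa}{\widehat{\rm se}}+\frac{M_T}{\sqrt\Lambda}-o_P(1)\ge\Big(\frac12-\frac1T\Big)x_{\mathcal S}-o_P(1),$$
uniformly in $\mathcal S$. Thus $\hat p\to0$ in probability. ∎

### S.1.6. Proof of Corollary 4.6

All choice probabilities are at least $q$ when $\|\beta\|_1\le R_0$. Let $x_t$ be the feature vector of the first offered product. The Hessian of the round-$t$ negative log-likelihood has quadratic form
$$\sum_{j<k}p_{tj}(\beta)p_{tk}(\beta)\{(v_{tj}-v_{tk})^\top m\}^2\ge q^2(x_t^\top m)^2.\tag{9}$$
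At $\beta=\bar\beta$, the left side equals $\|X_tm\|^2$.

A unit linear combination of independent variables with densities at most $f_{\max}$ has density at most $\sqrt2f_{\max}$ [21, Theorem 1.2]. A union bound over the $n$ products shows that, whichever product the policy selects,
$$\mathbb P\Big((x_t^\top m)^2\ge\frac{\|m\|^2}{32n^2f_{\max}^2}\ \Big|\ \mathcal F_{t-1}\Big)\ge\frac12 .\tag{10}$$

Let $\lambda=C\sqrt{L/T_0}$. By Azuma's inequality, with probability tending to one, the average burn-in score has maximum norm at most $\lambda/2$, and the average of $x_tx_t^\top-\mathbb E[x_tx_t^\top\mid\mathcal F_{t-1}]$ has entries at most $\lambda$ in absolute value. By (9) and (10), Lemma S.1 applies with $c_0=\lambda_1/2$. Thus $\delta=\beta^*-\bar\beta$ satisfies
$$\|\delta\|=O_P\big(\sqrt{sL/T_0}\big),\qquad\sqrt L\,\|\delta\|_1=O_P\big(sL/\sqrt{T_0}\big)=o_P(1).$$
Independence of the coordinates gives $\mathbb E[\vartheta_t^4\mid\mathcal F_0]\le3n\|\delta\|^4$. Hence $\sum_t\vartheta_t^4=O_P(Ts^2L^2/T_0^2)=o_P(1)$, which proves Assumption 4.1.

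If $g^\top m=1$, then $\|m\|\ge1/\|g\|$. So (9) and (10) give
$$I_t(g,B)\ge\tfrac12\min\{2\lambda_1/\|g\|^2,\ B^2\}.$$
For the stated target, the right side equals $\lambda_1/\|g\|^2$ once $T\ge4N$. Summing over $t$ gives $2\Lambda$. The condition on $g$ is equivalent to $\Lambda\ge\|g\|_\infty^{-2}$. ∎

## S.2. Proofs of Technical Results

### S.2.1. Proof of Lemma 2.1

Write $p_j^*=p_{tj}(\beta^*)$ and $d_j=(v_{tj}-\bar v)^\top(\beta^*-\bar\beta)$. Then $d=\max_j|d_j|$ satisfies $d\le2\vartheta_t\le2\|\bar\beta-\beta^*\|_1\le1$. The model equation holds with
$$\xi_{tj}=\frac{\mathbf 1\{i_t=j\}-p_j^*}{\sqrt{\bar p_j}},\qquad\rho_{tj}=\sqrt{\bar p_j}\Big(\frac{p_j^*}{\bar p_j}-1-d_j\Big).$$
We have $p_j^*/\bar p_j=e^{d_j}/\sum_k\bar p_ke^{d_k}$. Since $\sum_k\bar p_kd_k=0$, the denominator lies in $[1,1+d^2]$. Using $|e^x-1-x|\le x^2$ for $|x|\le1$, we get
$$|p_j^*/\bar p_j-1-d_j|\le3d^2,\qquad|p_j^*/\bar p_j-1|\le4d .$$
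In particular, $\|\rho_t\|\le3d^2\le12\vartheta_t^2$.

For $w$ in the range of $X_t$, put $f_j=w_j/\sqrt{\bar p_j}$. Then $\sum_j\bar p_jf_j=0$, $\sum_j\bar p_jf_j^2=\|w\|^2$, and
$$w^\top\xi_t=f_{i_t}-\sum_jp_j^*f_j .$$
The second moment of $f$ under $p^*$ is within $4d\|w\|^2$ of $\|w\|^2$, and its mean is at most $4d\|w\|$ in absolute value. Its variance is therefore within $20d\|w\|^2$ of $\|w\|^2$. Finally, $|f_j|\le\|w\|/\sqrt q$. This gives the fourth moment bound and, by Hoeffding's lemma, the sub-Gaussian bound. ∎

### S.2.2. A Lasso bound

The following fact is standard [19]. We include its proof for completeness.

**Lemma S.1.** Let $\mathcal L$ be convex and differentiable on a convex set $\Theta$ containing an $s$-sparse $\beta^*$. Suppose that $\|\nabla\mathcal L(\beta^*)\|_\infty\le\lambda/2$, that $32s\lambda\le c_0$, and that, whenever $\beta^*+\delta\in\Theta$,
$$\mathcal L(\beta^*+\delta)-\mathcal L(\beta^*)-\nabla\mathcal L(\beta^*)^\top\delta\ge c_0\|\delta\|^2-\lambda\|\delta\|_1^2 .$$
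Then every minimizer $\bar\beta$ of $\mathcal L+\lambda\|\cdot\|_1$ over $\Theta$ satisfies
$$\|\bar\beta-\beta^*\|\le3\lambda\sqrt s/c_0,\qquad\|\bar\beta-\beta^*\|_1\le12\lambda s/c_0 .$$

*Proof.* Let $\delta=\bar\beta-\beta^*$, and let $J$ be the support of $\beta^*$. Convexity and optimality give
$$0\le\mathcal L(\bar\beta)-\mathcal L(\beta^*)-\nabla\mathcal L(\beta^*)^\top\delta\le\frac\lambda2\big(3\|\delta_J\|_1-\|\delta_{J^c}\|_1\big).$$
Hence $\|\delta\|_1\le4\sqrt s\,\|\delta\|$. It follows that $(c_0-16s\lambda)\|\delta\|^2\le\frac32\lambda\sqrt s\,\|\delta\|$, which gives both bounds. ∎
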